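\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The Laguerre--Freud matrix as a sum over bonds]{Pearson Equations and Discrete Orthogonality:\\ The Laguerre--Freud Matrix as a Sum over Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Mañas, Fernández-Irisarri and González-Hernández on the Laguerre--Freud structure matrix of semiclassical discrete orthogonal polynomials. The Pearson equation assigns a mass to each bond $\{k,k+1\}$ of the lattice, and the structure matrix is written as a single sum over these bonds. Its band, its two outermost diagonals, its six factorizations and both structure equations are read from this sum. No factorization of the moment matrix is used and no recurrence is solved. The Nijhoff--Capel equation for the squared norms is also derived, from one scalar product and without connection matrices.
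\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the action of the shifts $z\mapsto z\pm1$ on polynomials that are orthogonal with respect to a weight solving a discrete Pearson equation.

For classical discrete orthogonal polynomials see \cite{NSU}, and for the semiclassical families see \cite{DM}. Mañas, Fernández-Irisarri and González-Hernández \cite[Theorem 2]{MFG} proved that both shifts are governed by one banded matrix $\Psi$, expressed it in six ways through the Jacobi and dressed Pascal matrices, and found its outermost diagonals. Their proof passes through a symmetry of the moment matrix and its Cholesky factorization. The closest earlier work is that of Dominici \cite[\S2]{Dominici}, who adapted a method of Smet and Van Assche \cite{SVA} to obtain, in components, the two structure equations, the relation between their coefficients, and the outermost coefficients. Eijsvoogel, Morey and Román \cite[\S2.3]{EMR} treat matrix weights by means of mutually adjoint difference operators. For another matrix description of semiclassical sequences see \cite{GGMP}.

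We share with these works two classical ingredients, a shift of the summation index and a count of degrees, and the entries of $\Psi$ already occur as intermediate scalar products in \cite{Dominici,EMR}. Our contribution is the organization of the proof. We begin with a closed formula for $\Psi$ that involves $\theta$ and $\sigma$, the two polynomials of the Pearson equation, on an equal footing. There are then no two objects to be matched, and each assertion of the theorem is an evaluation of that formula. Remark \ref{rem:comparison} lists the steps of the earlier proofs that disappear.

The rest of this introduction fixes the notation. In \S2 we prove the main result, Theorem \ref{teo:LF}. We then give short proofs of the symmetries of the moment matrix, Theorem \ref{teo:moments}, and of the Nijhoff--Capel equation, Theorem \ref{teo:NC}. These two results also come from \cite{MFG}, and they play no role in the proof of Theorem \ref{teo:LF}. Results are cited with the numbering of the arXiv versions.

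\subsection{Linear functionals and orthogonal polynomials}

Let $\rho$ be a linear functional on $\C[z]$. We write $\langle f\rangle$ for its value at $f$, and apply it entrywise to matrices of polynomials. As in \cite{MFG}, we assume that $\rho$ is \emph{quasi-definite}: no leading principal minor of the moment matrix $G=(\langle z^{n+m}\rangle)_{n,m\in\N_0}$ vanishes. Equivalently \cite[Chapter I, \S3]{Chihara}, for each $n\in\N_0=\{0,1,2,\dots\}$ there are a monic polynomial $P_n(z)=z^n+p^1_nz^{n-1}+\cdots$ and a number $H_n\neq0$ such that
\begin{align}\label{eq:orth}
\langle fP_n\rangle=H_n\cdot(\text{coefficient of $z^n$ in $f$}),\qquad \deg f\leq n.
\end{align}
With $P:=(P_0,P_1,\dots)^\top$ and $H:=\operatorname{diag}(H_0,H_1,\dots)$ we thus have $\langle PP^\top\rangle=H$.

The $P_n$ form a basis of $\C[z]$. Hence every semi-infinite column $F$ of polynomials is $XP$ for exactly one \emph{row-finite} constant matrix $X$, that is, one with finitely many nonzero entries in each row. For row-finite $X,Y$, linearity gives
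\begin{align}\label{eq:rule}
\big\langle (XP)(YP)^\top\big\rangle=XHY^\top,
\end{align}
and the case $Y=I$ is the Fourier expansion
\begin{align}\label{eq:Fourier}
F=\langle FP^\top\rangle H^{-1}P.
\end{align}
All matrix products below involve only finite sums.

\subsection{The Jacobi and dressed Pascal matrices}

The Jacobi matrix $J$ and the dressed Pascal matrices $\Pi^{\pm1}$ are the row-finite matrices determined by
\begin{align}\label{eq:JPi}
JP(z)&=zP(z), & \Pi^{\pm1}P(z)&=P(z\pm1).
\end{align}
For the monomials $\chi(z):=(1,z,z^2,\dots)^\top$, the same roles are played by the shift matrix $\Lambda=(\delta_{n+1,m})$ and the Pascal matrix $B=\big(\binom{n}{m}\big)$, with $\Lambda\chi(z)=z\chi(z)$ and $B\chi(z)=\chi(z+1)$. If $P=S\chi$, uniqueness gives $J=S\Lambda S^{-1}$ and $\Pi=SBS^{-1}$, so these are the matrices of \cite{MFG}.

Let $J_-$ be the strictly lower triangular part of $J$, and put $\gamma_n:=J_{n,n-1}$. By \eqref{eq:orth}, $J_{n,m}H_m=\langle zP_mP_n\rangle$ is $0$ for $m<n-1$ and $H_n$ for $m=n-1$. Thus $\gamma_n=H_n/H_{n-1}$, and for $d\in\N_0$ the only nonzero entries of $(J_-)^dH$ are
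\begin{align}\label{eq:gamma}
\big((J_-)^dH\big)_{n+d,n}=H_n\gamma_{n+1}\cdots\gamma_{n+d}=H_{n+d}.
\end{align}
This formula serves only to put the outermost diagonals in the notation of \cite{MFG}.

\section{Discrete Pearson equations and sums over bonds}

\subsection{The discrete Pearson equation}

Let $\langle f\rangle=\sum_{k=0}^\infty f(k)w(k)$, where the weight $w:\N_0\to\C$ has convergent moments. The discrete Pearson equation requires that, for two polynomials $\theta,\sigma$ with $\theta(0)=0$,
\begin{align}\label{eq:Pearson}
\theta(k+1)w(k+1)=\sigma(k)w(k)=:c_k,\qquad k\in\N_0.
\end{align}
We regard $c_k$ as the mass of the bond $\{k,k+1\}$. A sum over the bonds can be indexed by their right ends or by their left ends. So, for every polynomial $f$,
\begin{align}\label{eq:bonds}
\sum_{k=0}^\infty c_kf(k+1)=\big\langle\theta(z)f(z)\big\rangle=\big\langle\sigma(z)f(z+1)\big\rangle.
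\end{align}
Indeed, the three series have the same terms in the same order, apart from the initial term $\theta(0)f(0)w(0)=0$ of the middle one.

We keep the normalization of \cite{MFG}: $\theta$ is monic of degree $N+1$, and $\sigma$ has degree $M$ and leading coefficient $\eta$.

\subsection{The Laguerre--Freud structure matrix}

\begin{theorem}[Laguerre--Freud structure matrix]\label{teo:LF}
Let $w$ satisfy \eqref{eq:Pearson}, and set
\begin{align*}
\Psi:=\sum_{k=0}^\infty c_k\,P(k)P(k+1)^\top.
\end{align*}
\begin{enumerate}
\item[(i)] There are diagonal matrices $\psi^{(j)}=\operatorname{diag}(\psi^{(j)}_0,\psi^{(j)}_1,\dots)$ such that
\begin{align*}
\Psi=(\Lambda^\top)^M\psi^{(-M)}+\dots+\Lambda^\top\psi^{(-1)}+\psi^{(0)}+\psi^{(1)}\Lambda+\dots+\psi^{(N+1)}\Lambda^{N+1}.
\end{align*}
The outermost of these $N+M+2$ diagonals are
\begin{align*}
(\Lambda^\top)^M\psi^{(-M)}&=\eta(J_-)^MH, & \psi^{(-M)}_n&=\eta H_n\gamma_{n+1}\cdots\gamma_{n+M},\\
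\psi^{(N+1)}\Lambda^{N+1}&=H(J_-^\top)^{N+1}, & \psi^{(N+1)}_n&=H_n\gamma_{n+1}\cdots\gamma_{n+N+1}.
\end{align*}
\item[(ii)] The structure equations hold:
\begin{align*}
\theta(z)P(z-1)&=\Psi H^{-1}P(z), & \sigma(z)P(z+1)&=\Psi^\top H^{-1}P(z).
\end{align*}
\item[(iii)] The matrix $\Psi$ has the following factorizations, the first being its definition in \cite{MFG}:
\begin{align*}
\Psi&=\Pi^{-1}H\theta(J^\top)=\Pi^{-1}\theta(J)H=\theta(J+I)\Pi^{-1}H\\
&=\sigma(J)H\Pi^\top=H\sigma(J^\top)\Pi^\top=H\Pi^\top\sigma(J^\top-I).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U(z):=\theta(z)P(z-1)$ and $V(z):=\sigma(z)P(z+1)$. Applied to the entries of $P(z-1)P(z)^\top$, equation \eqref{eq:bonds} says that
\begin{align}\label{eq:key}
\Psi=\langle UP^\top\rangle=\langle PV^\top\rangle.
\end{align}

(i) We have $U_n=z^{n+N+1}+\cdots$ and $V_n=\eta z^{n+M}+\cdots$, so \eqref{eq:orth} gives
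\begin{align*}
\Psi_{n,m}=\langle U_nP_m\rangle&=\begin{cases}H_m,& m=n+N+1,\\ 0,& m>n+N+1,\end{cases} &
\Psi_{m,n}=\langle P_mV_n\rangle&=\begin{cases}\eta H_m,& m=n+M,\\ 0,& m>n+M.\end{cases}
\end{align*}
In the notation \eqref{eq:gamma}, this is the assertion.

(ii) This is \eqref{eq:Fourier} for $F=U$ and for $F=V$.

(iii) By \eqref{eq:JPi}, $J$ acts on $P(z)$ and $P(z\pm1)$ as the scalars $z$ and $z\pm1$. Therefore
\begin{align*}
UP^\top&=\big(\Pi^{-1}P\big)\big(\theta(J)P\big)^\top=\big(\Pi^{-1}\theta(J)P\big)P^\top=\big(\theta(J+I)\Pi^{-1}P\big)P^\top,\\
PV^\top&=\big(\sigma(J)P\big)\big(\Pi P\big)^\top=P\big(\Pi\sigma(J)P\big)^\top=P\big(\sigma(J-I)\Pi P\big)^\top,
\end{align*}
and \eqref{eq:rule} turns these six products into the six factorizations, in the order stated.
\end{proof}

\begin{rem}[Comparison with earlier proofs]\label{rem:comparison}
The proof in \cite{MFG} first establishes $\theta(\Lambda)G=B\sigma(\Lambda)GB^\top$ and transfers it to $J$ through the Hankel property and the Cholesky factorization. It then uses the symmetry of $H\theta(J^\top)$ and $\sigma(J)H$, the commutation rules $R(J)\Pi^{\pm1}=\Pi^{\pm1}R(J\pm I)$ for polynomials $R$, and an analysis of the diagonals of products of banded and triangular matrices. None of these steps occurs above.

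In \cite[Proposition 1, Corollary 2, Theorem 3]{Dominici} there are two families of unknown coefficients. Each is truncated by its own application of the Pearson equation, and a third computation relates them. The lowest coefficient is then found by solving a difference equation in $n$, which comes from compatibility with the three term recurrence. In \cite[\S2.3]{EMR} there are again two expansions and a further computation to relate them. Neither argument treats \textup{(iii)}. Here the two families are the rows and the columns of one matrix from the outset, and the line that gives the band also gives its outermost entries.
\end{rem}

\begin{rem}[Necessity of the summation identity]
The weight enters the proof only through the equality $\langle\theta(z)f(z)\rangle=\langle\sigma(z)f(z+1)\rangle$. Hence the theorem holds for any quasi-definite functional with this property, with \eqref{eq:key} as the definition of $\Psi$. Conversely, for any quasi-definite functional, the $(0,m)$ entry of $\Pi^{-1}H\theta(J^\top)=\sigma(J)H\Pi^\top$ is this equality for $f=P_m$, by \eqref{eq:rule}. The one fact used beyond orthogonality is thus equivalent to the conclusion.
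\end{rem}

\subsection{Symmetries of the moment matrix and contiguous relations}

Write $\theta(z)=z\prod_{j=1}^N(z+b_j-1)$ and $\sigma(z)=\eta\prod_{i=1}^M(z+a_i)$. If no $b_j$ is a nonpositive integer, the solution of \eqref{eq:Pearson} with $w(0)=1$ is
\begin{align}\label{eq:weight}
w(k)=\frac{(a_1)_k\cdots(a_M)_k}{(b_1)_k\cdots(b_N)_k}\frac{\eta^k}{k!},\qquad (a)_k:=a(a+1)\cdots(a+k-1).
\end{align}
Let ${}_iT$ be the substitution $a_i\mapsto a_i+1$, let $T_j$ be $b_j\mapsto b_j-1$, and let $T$ raise all the $a_i$ and $b_j$ by one. Put $\kappa:=\prod_ia_i/\prod_jb_j$.

\begin{theorem}[Symmetries of the moment matrix]\label{teo:moments}
If $w$ satisfies \eqref{eq:Pearson}, then $\theta(\Lambda)G=B\sigma(\Lambda)GB^\top$. For the weight \eqref{eq:weight}, whenever the shifted moment matrices are defined,
\begin{align*}
(\Lambda+a_iI)G&=a_i\,{}_iTG, & (\Lambda+(b_j-1)I)G&=(b_j-1)T_jG, & \Lambda G&=\eta\kappa B(TG)B^\top.
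\end{align*}
\end{theorem}

\begin{proof}
The first assertion is \eqref{eq:bonds} for the entries of $\chi\chi^\top$. Next, $(a+k)(a)_k=(a)_{k+1}=a(a+1)_k$ gives
\begin{gather}\label{eq:contiguous}
(k+a_i)w(k)=a_i\,{}_iTw(k),\qquad (k+b_j-1)w(k)=(b_j-1)T_jw(k),\\
(k+1)w(k+1)=\eta\kappa\,Tw(k).\notag
\end{gather}
Multiply the first two identities by $\chi(k)\chi(k)^\top$ and the third by $\chi(k+1)\chi(k+1)^\top=B\chi(k)\chi(k)^\top B^\top$, and sum over $k\in\N_0$.
\end{proof}

\begin{rem}
These are Theorems 1 and 4 of \cite{MFG}, and the three identities for the weight were noted in \cite{Manas}. The factor $\eta$ in the last relation is missing in the arXiv version of \cite{MFG}. It is needed already for $M=N=0$, where $\kappa=1$, $\langle1\rangle=e^\eta$ and $\langle z\rangle=\eta e^\eta$.
\end{rem}

\subsection{The discrete lattice Toda equation}

For $r,s\in\C$ consider the Christoffel transforms $\hat\rho:=(z+r)\rho$, $\tilde\rho:=(z+s)\rho$ and $\hat{\tilde\rho}:=(z+r)(z+s)\rho$, where $q\rho$ is the functional $f\mapsto\langle qf\rangle$. Their orthogonal polynomials and squared norms carry the same accents.

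\begin{theorem}[Nijhoff--Capel equation]\label{teo:NC}
If $\rho$, $\hat\rho$, $\tilde\rho$ and $\hat{\tilde\rho}$ are quasi-definite, then
\begin{align}\label{eq:NC}
\frac{\hat H_{n+1}-\tilde H_{n+1}}{H_{n+1}}=\hat{\tilde H}_n\Big(\frac1{\tilde H_n}-\frac1{\hat H_n}\Big),\qquad n\in\N_0.
\end{align}
\end{theorem}

\begin{proof}
The polynomial $P_{n+1}-\hat P_{n+1}$ has degree at most $n$. Using \eqref{eq:orth} twice for $\hat\rho$ and then once for $\rho$, we get
\begin{align*}
\hat H_n\big(p^1_{n+1}-\hat p^1_{n+1}\big)=\big\langle(z+r)\hat P_n(P_{n+1}-\hat P_{n+1})\big\rangle=\big\langle(z+r)\hat P_nP_{n+1}\big\rangle=H_{n+1}.
\end{align*}
So a Christoffel step lowers $p^1_{n+1}$ by $H_{n+1}/\hat H_n$. Passing from $\rho$ to $\hat{\tilde\rho}$ in the two possible orders gives
\begin{align*}
\frac{H_{n+1}}{\hat H_n}+\frac{\hat H_{n+1}}{\hat{\tilde H}_n}=p^1_{n+1}-\hat{\tilde p}^1_{n+1}=\frac{H_{n+1}}{\tilde H_n}+\frac{\tilde H_{n+1}}{\hat{\tilde H}_n},
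\end{align*}
which rearranges to \eqref{eq:NC}.
\end{proof}

\begin{rem}
For the weight \eqref{eq:weight}, let $r,s$ be two different entries of the list $a_1,\dots,a_M$, $b_1-1,\dots,b_N-1$. By \eqref{eq:contiguous}, $\hat H_n$, $\tilde H_n$ and $\hat{\tilde H}_n$ are the squared norms at the contiguous parameters, multiplied by $r$, $s$ and $rs$, respectively. With $u_n=H_{n-1}$, equation \eqref{eq:NC} is then \cite[Theorem 5]{MFG}. That result was derived from the compatibility of the bidiagonal connection matrices of \cite{Manas}. Our first display is the coefficient of $z^n$ in the corresponding connection formula, and it is the only part needed. The link between Christoffel transformations and discrete Toda equations is older, see \cite{SZ}.
\end{rem}

\section{Conclusions and outlook}

The Laguerre--Freud structure matrix pairs the values of the orthogonal polynomials at the two ends of each bond of the lattice. Indexing the bonds by their right ends gives the statements of \cite[Theorem 2]{MFG} that involve $\theta$, and indexing them by their left ends gives those that involve $\sigma$.

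Banded structure matrices for discrete multiple orthogonal polynomials were obtained in \cite{FM} through the Gauss--Borel factorization. A natural next step is to treat them by a sum over bonds, with polynomials of type II at one end and of type I at the other.

\end{document}
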